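\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithmic,algorithm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
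\newcommand{\vtil}{\widetilde{\bv}}
\newcommand{\xtil}{\widetilde{\bx}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}

\title{{\bf A Short Proof of the Recovery Guarantee\\ for Signal Space CoSaMP}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compressive sensing (CS) makes it possible to reconstruct a sparse signal from a few linear measurements. When the sparsity is relative to a redundant dictionary $\bD$, one method for doing so is the Signal Space CoSaMP algorithm of Davenport, Needell, and Wakin. Their main theorem bounds the error after each iteration, given the $\bD$-RIP and a near-optimal projection scheme. In this paper we give a short, self-contained proof of that theorem. Where the original proof estimates how much of the signal is captured by the selected subspaces, we compare the least-squares solution with a single trial point, obtained from the current estimate by a step along the projected proxy. The hypotheses are unchanged and the constants are slightly smaller. The proof also shows that the guarantee holds when the least-squares step is replaced by a line search.
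\end{abstract}

\section{Introduction}

\subsection{Overview}

In compressive sensing (CS) one seeks a signal $\bx \in \complex^n$ from the data $\by = \bA\bx + \be$, where the $m \times n$ matrix $\bA$ is known, the noise $\be$ is not, and $m$ may be far smaller than $n$. The problem becomes meaningful once we know that $\bx$ is a combination of at most $k$ columns of a dictionary $\bD$. If these columns are strongly correlated, there may be no hope of learning which ones were used, and yet $\bx$ itself may be well determined. Davenport, Needell, and Wakin~\cite{DNW} designed Signal Space CoSaMP for this situation, and they proved that its iterates obey
$$
\norm{\bx - \bx^{\ell+1}} \le C_1 \norm{\bx - \bx^{\ell}} + C_2 \norm{\be}
$$
with explicit constants and with no restriction on $\bD$.

It is helpful to see first where the effort in their proof is spent. Like the original analysis of CoSaMP~\cite{NT}, the proof has one lemma for each of four stages of the iteration, and it uses two auxiliary lemmas about projections. The least-squares solution is compared with the projection of $\bx$ onto the merged subspace, so one must bound the part of the signal that this subspace misses. This is the job of the identification lemma, which makes up most of the proof. It splits the missed part into four terms and follows them through projections onto two auxiliary supports and their union.

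In this paper we use a different point of comparison, and we need neither this decomposition nor any facts about nested projections. Let $\bv$ be the current error, let $\bp$ be the best $2k$-sparse approximation to the proxy, and let $\bq$ be the approximation that the algorithm actually finds. We make three observations:
\begin{itemize}
\item The vector $\bp$ is at least as close to the proxy as $\bv$ is. Expanding one square then shows that $\bp$ is close to $\bv$.
\item The relative error between $\bp$ and $\bq$ is unaffected by scaling. If $t\bp$ is the multiple of $\bp$ nearest to $\bv$, then $t\bq$ is close to $\bv$ as well.
\item The point $\bx^\ell + t\bq$ is therefore close to $\bx$, and it is feasible for the least-squares problem.
\end{itemize}
The resulting proof uses only the triangle and Cauchy--Schwarz inequalities and the expansion of squares.

\subsection{Related Work}

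The closest work is~\cite{DNW} itself. We keep two of its short steps and prove them again below: the passage from residuals to errors by the triangle inequality, and the estimate for the final pruning, which goes back to Needell and Tropp~\cite{NT}.

Several later analyses treat the same iteration under other hypotheses. Giryes and Needell~\cite{GN} assume that one projection retains a fixed fraction of the optimal energy and that a second has a nearly optimal residual. This admits more projection schemes, but their bound does not reproduce that of~\cite{DNW}.\footnote{In the notation of Section~\ref{sec:req}, with $\epsilon_1 < 1$, the triangle inequality gives their hypotheses with constants $(1-\epsilon_1)^2$ and $(1+\epsilon_2)^2$. Even as $\delta \to 0$, their contraction factor is then at least $(2+\epsilon_2)\sqrt{2\epsilon_1 - \epsilon_1^2}$. This exceeds $1$ for the values $\epsilon_1 = \frac{1}{10}$, $\epsilon_2 = 1$ used in~\cite{DNW}.} Hegde, Indyk, and Schmidt~\cite{HIS} give a more concise analysis under such ``head'' and ``tail'' conditions, for structured sparsity in the standard basis. Tirer and Giryes~\cite{TG} treat general unions of subspaces, with exact projections and Gaussian measurements. All of these works retain a lemma bounding the error left outside the selected subspace.

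Our tools come instead from the study of gradient methods. The expansion of the square in Lemma~\ref{lem:proxy} is Foucart's argument for iterative hard thresholding (IHT)~\cite{Foucart}, applied here to the proxy, and the polarization step within it is the familiar one from~\cite{Candes}. Comparing a full minimization with a gradient step on the same support is also a known device in sparse optimization~\cite{SSZ,JTK}. Our contribution is to combine these ideas through the rescaled trial point of Lemma~\ref{lem:trial}, which accounts for the inexact identification step in one line and without reference to $\bA$.

\subsection{Requirements}
\label{sec:req}

Our assumptions are exactly those of~\cite{DNW}. All norms are Euclidean, and $\bD$ is any $n \times d$ matrix. For a set $\Lambda$ of column indices, $\cR(\bD_\Lambda)$ is the span of the corresponding columns and $\cP_\Lambda$ is the orthogonal projection onto that span. We write $\Sigma_s$ for the union of the spaces $\cR(\bD_\Lambda)$ with $|\Lambda| \le s$. Note that any linear combination of a vector in $\Sigma_s$ and a vector in $\Sigma_{s'}$ lies in $\Sigma_{s+s'}$.

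First, the matrix $\bA$ must satisfy the $\bD$-RIP~\cite{CENR} of order $4k$. This means that for some $\delta = \delta_{4k} \in (0,1)$,
\begin{equation}
\label{eq:drip}
(1-\delta)\norm{\bu}^2 \le \norm{\bA\bu}^2 \le (1+\delta)\norm{\bu}^2 \qquad \text{for all } \bu \in \Sigma_{4k}.
\end{equation}

Second, we need near-optimal projections. For $\bz \in \complex^n$ and $s \in \{k,2k\}$, let $\bz_s$ denote a point of $\Sigma_s$ nearest to $\bz$; this is the vector written $\cP_{\Lambda_{\mathrm{opt}}(\bz,s)}\bz$ in~\cite{DNW}. We are given a procedure that returns a set $\cS_{\bD}(\bz,s)$ of $s$ indices such that
\begin{equation}
\label{eq:proj}
\norm{\bz_s - \cP_{\cS_{\bD}(\bz,s)}\bz} \le \min\bigl(\epsilon_1 \norm{\bz_s},\ \epsilon_2 \norm{\bz - \bz_s}\bigr),
\end{equation}
where $\epsilon_1, \epsilon_2 \ge 0$ are fixed. If there are several nearest points, it is enough that~\eqref{eq:proj} hold for one of them, which we then take as $\bz_s$.

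\section{Algorithm and Recovery Guarantees}

Algorithm~\ref{alg:ss} restates the method of~\cite{DNW}, with the support of each iterate labeled by the iteration number.

\begin{algorithm}[ht]
\caption{Signal Space CoSaMP~\cite{DNW}}
\label{alg:ss}
\begin{algorithmic}
\STATE \textbf{input:} $\bA$, $\bD$, $\by$, $k$
\STATE \textbf{initialize:} $\bx^0 = 0$, $\Gamma^0 = \emptyset$
\FOR{$\ell = 0,1,2,\dots$}
\STATE
\begin{tabular}{ll}
\textbf{proxy:} & $\vtil = \bA^*(\by - \bA\bx^\ell)$ \\
\textbf{identify:} & $\Omega = \cS_{\bD}(\vtil,2k)$ \\
\textbf{merge:} & $T = \Omega \cup \Gamma^\ell$ \\
\textbf{update:} & $\xtil = \argmin_{\bz \in \cR(\bD_T)} \norm{\by - \bA\bz}$ \\
\textbf{prune:} & $\Gamma^{\ell+1} = \cS_{\bD}(\xtil,k)$, \quad $\bx^{\ell+1} = \cP_{\Gamma^{\ell+1}}\xtil$
\end{tabular}
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{A Bound for the Error After Each Iteration}

We prove the guarantee in the following form.

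\begin{thm}
\label{thm:main}
Let $\bx \in \Sigma_k$ and $\by = \bA\bx + \be$, and assume~\eqref{eq:drip} and~\eqref{eq:proj}. Then for every $\ell \ge 0$ the iterates of Algorithm~\ref{alg:ss} satisfy
\begin{equation}
\label{eq:main}
\norm{\bx - \bx^{\ell+1}} \le C_1 \norm{\bx - \bx^\ell} + C_2 \norm{\be},
\end{equation}
where
$$
C_1 = (2+\epsilon_2)(2\delta + \epsilon_1)\sqrt{\frac{1+\delta}{1-\delta}}
\quad \text{and} \quad
C_2 = \frac{(2+\epsilon_2)(4+2\delta)}{\sqrt{1-\delta}}.
$$
\end{thm}

The complete proof is in Appendix~\ref{sec:proof}. Theorem~2.1 of~\cite{DNW} is the same statement with the factors $2\delta + \epsilon_1$ and $4 + 2\delta$ replaced by
$$
(2+\epsilon_1)\delta + \epsilon_1 \quad \text{and} \quad (2+\epsilon_1)(1+\delta) + 2.
$$
These exceed ours by $\epsilon_1\delta$ and $\epsilon_1(1+\delta)$, respectively, so Theorem~\ref{thm:main} implies that result for all values of the parameters.

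For instance, if $\epsilon_1 = \frac{1}{10}$, $\epsilon_2 = 1$, and $\delta \le 0.03$, then $C_1 \le 0.5$ and $C_2 \le 12.4$. Iterating~\eqref{eq:main} and summing a geometric series gives the next statement, which appears in~\cite{DNW} with $0.029$ and $25.4$ in place of $0.03$ and $24.8$.

\begin{cor}
In the setting of Theorem~\ref{thm:main}, let $\epsilon_1 = \frac{1}{10}$, $\epsilon_2 = 1$, and $\delta \le 0.03$. Then
$$
\norm{\bx - \bx^\ell} \le 2^{-\ell}\norm{\bx} + 24.8\norm{\be}.
$$
\end{cor}

\subsection{A Discussion Concerning the Least-Squares Step}

The proof uses the optimality of $\xtil$ only once, against a point on the line through $\bx^\ell$ in the direction $\bq = \cP_\Omega\vtil$. Theorem~\ref{thm:main} therefore holds, with the same constants, whenever the \textbf{update} step returns some $\xtil \in \cR(\bD_T)$ with
$$
\norm{\by - \bA\xtil} \le \min_{t \in \complex} \norm{\by - \bA(\bx^\ell + t\bq)}.
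$$
Since $\ip{\by - \bA\bx^\ell}{\bA\bq} = \ip{\vtil}{\bq} = \norm{\bq}^2$, the minimum is attained at $t = \norm{\bq}^2/\norm{\bA\bq}^2$, or at any $t$ if $\bq = 0$. One may take this single step and stop, which gives a signal space, line search version of the approximate IHT algorithm of~\cite{HIS}. One may also continue from there with any solver that stays in $\cR(\bD_T)$ and does not increase the residual.

\appendix

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix $\ell$ and set
$$
\bv = \bx - \bx^\ell, \qquad \bp = \vtil_{2k}, \qquad \bq = \cP_\Omega\vtil.
$$
Thus $\bv$ and $\bp$ lie in $\Sigma_{2k}$, the proxy is $\vtil = \bA^*(\bA\bv + \be)$, and $\norm{\bp - \bq} \le \epsilon_1\norm{\bp}$ by~\eqref{eq:proj}. We use two lemmas, whose proofs follow in Sections~\ref{sec:proxy} and~\ref{sec:trial}.

\begin{lemma}[Proxy]
\label{lem:proxy}
$\norm{\bv - \bp} \le 2\delta\norm{\bv} + 2\sqrt{1+\delta}\norm{\be}$.
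\end{lemma}

\begin{lemma}[Rescale]
\label{lem:trial}
$\norm{\bv - t\bq} \le \norm{\bv - \bp} + \epsilon_1\norm{\bv}$ for some $t \in \complex$.
\end{lemma}

With this $t$, consider the trial point $\bz = \bx^\ell + t\bq$. It belongs to $\cR(\bD_T)$ because $T = \Omega \cup \Gamma^\ell$. Since $|T| \le 3k$, both $\bx - \xtil$ and $\bx - \bz = \bv - t\bq$ lie in $\Sigma_{4k}$. Hence
\begin{align}
\sqrt{1-\delta}\norm{\bx - \xtil}
&\le \norm{\by - \bA\xtil} + \norm{\be} \nonumber \\
&\le \norm{\by - \bA\bz} + \norm{\be} \nonumber \\
&\le \sqrt{1+\delta}\norm{\bv - t\bq} + 2\norm{\be} \nonumber \\
&\le (2\delta + \epsilon_1)\sqrt{1+\delta}\norm{\bv} + (4+2\delta)\norm{\be}, \label{eq:update}
\end{align}
where the first and third lines use~\eqref{eq:drip} and $\by = \bA\bx + \be$, the second uses the optimality of $\xtil$, and the fourth uses the two lemmas.

For the pruning step, \eqref{eq:proj} gives $\norm{\xtil_k - \bx^{\ell+1}} \le \epsilon_2\norm{\xtil - \xtil_k}$, and $\norm{\xtil - \xtil_k} \le \norm{\xtil - \bx}$ because $\bx \in \Sigma_k$. Therefore
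$$
\norm{\bx - \bx^{\ell+1}} \le \norm{\bx - \xtil} + \norm{\xtil - \xtil_k} + \norm{\xtil_k - \bx^{\ell+1}} \le (2+\epsilon_2)\norm{\bx - \xtil}.
$$
Together with~\eqref{eq:update}, this is~\eqref{eq:main}. \qed

\subsection{Proof of Lemma~\ref{lem:proxy}}
\label{sec:proxy}

Let $\bE = \bA^*\bA - \bI$. The subspace $\spn\{\bv,\bp\}$ is contained in $\Sigma_{4k}$, so for unit vectors $\ba, \bb$ in it, \eqref{eq:drip} gives
\begin{equation}
\label{eq:polar}
4\re\ip{\bE\ba}{\bb} = \ip{\bE(\ba+\bb)}{\ba+\bb} - \ip{\bE(\ba-\bb)}{\ba-\bb} \le \delta\bigl(\norm{\ba+\bb}^2 + \norm{\ba-\bb}^2\bigr) = 4\delta.
\end{equation}
Now put $\bu = \bp - \bv$. Since $\bv \in \Sigma_{2k}$ and $\bp$ is a point of $\Sigma_{2k}$ nearest to $\vtil$, we have $\norm{(\vtil - \bv) - \bu}^2 \le \norm{\vtil - \bv}^2$. Expanding the left side,
\begin{align*}
\norm{\bu}^2 &\le 2\re\ip{\vtil - \bv}{\bu} = 2\re\ip{\bE\bv}{\bu} + 2\re\ip{\be}{\bA\bu} \\
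&\le \bigl(2\delta\norm{\bv} + 2\sqrt{1+\delta}\norm{\be}\bigr)\norm{\bu},
\end{align*}
where the second line uses~\eqref{eq:polar} and homogeneity for the first term, and the Cauchy--Schwarz inequality and~\eqref{eq:drip} for the second. If $\bu = 0$ there is nothing to prove, and otherwise we divide by $\norm{\bu}$. \qed

\subsection{Proof of Lemma~\ref{lem:trial}}
\label{sec:trial}

Choose $t$ so that $t\bp$ is the orthogonal projection of $\bv$ onto $\spn\{\bp\}$, taking $t = 0$ if $\bp = 0$. Then $\norm{\bv - t\bp} \le \norm{\bv - \bp}$ and $\norm{t\bp} \le \norm{\bv}$. Since $\norm{t\bp - t\bq} \le \epsilon_1\norm{t\bp}$, we obtain
$$
\norm{\bv - t\bq} \le \norm{\bv - t\bp} + \epsilon_1\norm{t\bp} \le \norm{\bv - \bp} + \epsilon_1\norm{\bv},
$$
as claimed. \qed

\end{document}
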